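\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title[Non-unique factorization over division rings]{A Short Proof of Non-Unique Factorization in Polynomial Rings over Division Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 16U30}
\keywords{division ring, polynomial ring, atom, unique factorization, half-factoriality}

\begin{document}

\begin{abstract}
Let $D$ be a noncommutative division ring and let $r\geq 2$. Paran proved that the ring $D[x_1,\ldots,x_r]$ of polynomials in central variables is not half-factorial, and so is not a unique factorization domain in Cohn's sense. We give a short proof, by exhibiting a product of two atoms that equals a product of three atoms. The same formula serves for every $D$, in every characteristic, and its verification needs only the additivity of degrees.
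\end{abstract}

\maketitle

\section{Introduction}

Let $D$ be a division ring, and consider the ring $R=D[x_1,\ldots,x_r]$, where the variables are central. An \emph{atom} of $R$ is a nonzero nonunit that is not a product of two nonunits. By induction on degree, every nonzero nonunit is a product of atoms. The ring $R$ is \emph{half-factorial} if any two such factorizations of one element have the same length. It is a \emph{unique factorization domain} (UFD) in the sense of Cohn \cite{Cohn} if, in addition, the atoms of the two factorizations can be matched in pairs $p,q$ with $R/pR\cong R/qR$ as right modules. Ore \cite{Ore} showed that $R$ is a UFD when $r=1$. For $r=2$, Beauregard \cite{Beauregard} found factorizations of unequal lengths over the rational quaternions, and Skopenkov and Krasauskas \cite{SK} extended his example to the real quaternions. Paran \cite{Paran} recently settled the general case:

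\begin{theorem}[Paran]\label{thm:main}
For a division ring $D$ and $r\geq 2$, the ring $D[x_1,\ldots,x_r]$ is a UFD exactly when $D$ is a field.
\end{theorem}

He also obtained the following stronger result:

\begin{theorem}[Paran]\label{thm:half}
If the division ring $D$ is not commutative and $r\geq 2$, then $D[x_1,\ldots,x_r]$ fails to be half-factorial.
\end{theorem}

The proof of Theorem~\ref{thm:half} in \cite{Paran} has three stages. First, factorizations of lengths two and three are built from the polynomial $(y+b)[a,b]^{-1}(x+a)-1$, provided that it is an atom for some noncommuting $a,b\in D$. Next, if it never is, then $D$ satisfies a polynomial identity, and Kaplansky's theorem \cite{Kaplansky}, followed by a matrix computation over a splitting field, shows that $D$ is a quaternion algebra. Finally, quaternion algebras are handled by two norm constructions, according to the characteristic. Here we replace all three stages by one construction, which has no exceptional division rings.

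Our starting point is that of \cite[Proposition~3.2]{Paran}. For a central element $t$ one has
\[
 (t+AB)A=A(t+BA),
\]
so it suffices to find atoms $A$ and $t+AB$ for which $t+BA$ is reducible. The same mechanism underlies Cohn's well-known example in the Weyl algebra; see \cite{Smertnig}. As in \cite{Paran}, reducibility comes from a commutator of polynomials that is a unit, a device that goes back to Ojanguren and Sridharan \cite{OS}. Related quaternionic identities, in which an atom times a one-variable polynomial splits into linear factors, appear in \cite{LS,SK}. The new step is to take $t=x^2$ and to work with polynomials of the form $x^2+U(px+q)V$. These are \emph{always} atoms, so $p$ and $q$ can be chosen freely to produce the second factorization.

The note has two further sections. In Section~2 we show that the polynomials just described are atoms. In Section~3 we construct the two factorizations and deduce both theorems.

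\section{A family of quadratic atoms}

Fix $r\geq2$, and write
\[
 x=x_1,\qquad y=x_2,\qquad S=D[x_2,\ldots,x_r],\qquad R=S[x].
\]
We denote total degree by $\deg$. Since $D$ has no zero divisors, both $\deg$ and the degree in $x$ are additive on products. Hence $R$ is a domain, its units are the nonzero constants, and every polynomial of total degree one is an atom. Below, \emph{monic} means monic as a polynomial in $x$ over $S$.

We begin with a standard normalization; compare \cite[Lemma~2.1]{Paran}.

\begin{lemma}\label{lem:monic}
If a monic polynomial in $R$ is a product of two nonunits, then it is a product of two monic polynomials of positive degree in $x$. In particular, $x+\alpha$ is an atom for every $\alpha\in S$.
\end{lemma}

\begin{proof}
Let $GH$ be monic, where $G,H$ are nonunits with leading coefficients $g,h\in S$. Then $gh=1$, so $g\in D^\times$, and $GH=(Gg^{-1})(gH)$. The two new factors are monic and different from $1$, so each has positive degree in $x$.
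\end{proof}

\begin{lemma}\label{lem:atom}
Let $U,V\in S$ have degree one, and let $p,q\in D^\times$. Then
\[
 F=x^2+U(px+q)V
\]
is an atom of $R$.
\end{lemma}

\begin{proof}
Suppose not. By Lemma~\ref{lem:monic}, $F=(x+\alpha)(x+\beta)$ with $\alpha,\beta\in S$, that is,
\[
 \alpha+\beta=UpV,\qquad \alpha\beta=UqV.
\]
Both right-hand sides have degree two. In particular $\alpha,\beta\neq0$. Moreover,
\[
 \alpha^2=\alpha(\alpha+\beta)-\alpha\beta\in SV,
 \qquad
 \beta^2=(\alpha+\beta)\beta-\alpha\beta\in US.
\]
A nonzero multiple of $U$ or $V$ has positive degree, so neither $\alpha$ nor $\beta$ is constant. As $\deg\alpha+\deg\beta=2$, both have degree one. But then $\alpha+\beta$ cannot have degree two, a contradiction.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:half}}

\begin{proposition}\label{prop:two-three}
If $D$ is noncommutative, then some product of two atoms of $R$ is also a product of three atoms.
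\end{proposition}

\begin{proof}
Take $a,b\in D$ with $ab\neq ba$. Since $b=(b^2+b)-b^2$, there is $\varepsilon\in\{0,1\}$ such that $e=b^2+\varepsilon b$ does not commute with $a$. Put
\[
 c=ae-ea\neq0,\qquad w=a^2c^{-1}\neq0,
\]
and
\[
 U=y-b,\qquad V=y+b+\varepsilon,\qquad W=VU=y^2+\varepsilon y-e.
\]
The polynomial $y^2+\varepsilon y$ is central, so $(x+a)W=W(x+a)-c$. Using $wc=a^2$, we get
\[
 x^2+w(x+a)VU=x^2-a^2+wW(x+a)=(x-a+wW)(x+a).
\]
Multiplying on the left by $U$, and recalling that $x^2$ is central, we obtain
\begin{equation}\label{eq:main}
 \bigl(x^2+Uw(x+a)V\bigr)\cdot U=U\cdot(x-a+wW)\cdot(x+a).
\end{equation}
The first factor on the left is an atom by Lemma~\ref{lem:atom}, with $p=w$ and $q=wa$. The polynomial $U$ is an atom because it has degree one, and the last two factors on the right are atoms by Lemma~\ref{lem:monic}.
\end{proof}

For example, over the rational or real Hamilton quaternions we may take $a=i$, $b=j$ and $\varepsilon=1$. Then $w=k/2$, and \eqref{eq:main} reads
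\begin{multline*}
 \Bigl(x^2+\tfrac12(y-j)\,k\,(x+i)(y+j+1)\Bigr)(y-j)\\
 =(y-j)\Bigl(x-\tfrac12 i+\tfrac12k\,(y^2+y+1)\Bigr)(x+i).
\end{multline*}

\begin{proof}[Proof of Theorems~\ref{thm:main} and \ref{thm:half}]
If $D$ is noncommutative, Proposition~\ref{prop:two-three} shows that $R$ is not half-factorial, and therefore not a UFD. If $D$ is a field, then $R$ is a UFD by Gauss's theorem.
\end{proof}

\section*{Declarations}

\subsection*{Declaration of AI use}
The proof and the text of this note were produced by an AI model. Theorems~\ref{thm:main} and \ref{thm:half} are from \cite{Paran}; only the proof is claimed as new.

\end{document}
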